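\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{stmaryrd}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\meas}[1]{\mu\llbracket #1 \rrbracket}
\newcommand{\weakto}{\xrightarrow{w}}
\newcommand{\coef}{\tilde{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title{Convergence of Finite Free Convolution via Subordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The finite free additive convolution $\boxplus_d$ acts on real-rooted polynomials of degree $d$.
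Fujie proved that it converges to the free additive convolution $\boxplus$ for arbitrary limiting measures, both weakly and in Kolmogorov distance.
We give a short proof of this theorem.
Dividing $p \boxplus_d q$ by an explicit product built from subordination functions leaves an analytic function that is close to $1$ far from the real axis and bounded on the whole upper half-plane.
The first property gives weak convergence, and the second upgrades it to Kolmogorov distance.
The proof uses no cumulants, interlacing or truncation, and does not assume the compactly supported case.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Finite free probability studies operations on polynomials that behave, in large degree, like the operations of Voiculescu's free probability.
The basic example goes back to Walsh \cite{Walsh}, and Marcus, Spielman, and Srivastava \cite{MSS22} identified it as an expected characteristic polynomial.

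Write $\calP_d(\R)$ for the monic real-rooted polynomials of degree $d$ and $\calM(\R)$ for the Borel probability measures on $\R$.
For $a \in \C^d$ and $0 \le k \le d$, put
\[
\coef_k(a) = \binom{d}{k}^{-1} \sum_{|S| = k} \ \prod_{i \in S} a_i,
\]
where $S$ runs over subsets of $\{1, \dots, d\}$.
If $p \in \calP_d(\R)$ has roots $a_1, \dots, a_d$, we set $\coef_k(p) = \coef_k(a)$ and $\meas{p} = \frac1d \sum_i \delta_{a_i}$.
The \textit{finite free additive convolution} of $p, q \in \calP_d(\R)$ is
\begin{equation} \label{eq:def}
(p \boxplus_d q)(x) = \sum_{k=0}^d (-1)^k x^{d-k} \binom{d}{k} \sum_{j=0}^k \binom{k}{j} \coef_j(p)\, \coef_{k-j}(q).
\end{equation}
By Walsh's theorem, it again belongs to $\calP_d(\R)$.

Marcus \cite{Marcus} related $\boxplus_d$ to the free additive convolution $\boxplus$ through a finite $R$-transform.
Arizmendi and Perales \cite{AP} developed finite free cumulants and proved that $\boxplus_d$ converges to $\boxplus$ in the compactly supported case.
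There are also analytic proofs under restrictions on the supports.
Jalowy, Kabluchko, and Marynych \cite{JKM} use exponential profiles of coefficients.
Arizmendi and Fujie \cite{AF} combine Laplace's method with the $R$-transform inequality of \cite{MSS22}.

The general theorem, including convergence in Kolmogorov distance, is due to Fujie \cite[Theorem 1.3]{F}.
That proof uses interlacing to show that $\boxplus_d$ contracts the Kolmogorov distance, and then truncates the roots to reduce weak convergence to \cite{AP}.
For the Kolmogorov statement, it combines the description of the atoms of $\boxplus$ in \cite{BV98} with formulas for the distribution functions of both convolutions at their atoms.

Here we replace these steps, and the compactly supported case with them, by one estimate at fixed degree.
Two earlier ideas enter.
First, by \cite{MSS22}, $p \boxplus_d q$ is a normalized permanent of a matrix of rank at most two; see also \cite{KSY}.
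We rescale this matrix so that every row and column has mean $1$.
At large real arguments the rescaled matrix is the density of the optimal coupling of Arizmendi and Johnston \cite{AJ}, who related it to subordination and studied the permanent by large deviations.
Their work is the closest to our method.
Second, a permanent normalized in this way can be expanded around the all-ones matrix and bounded through symmetric polynomials of centered vectors.
This idea appears in work of Bobkov \cite{Bob}, Roos \cite{Roos}, and Han and Niles-Weed \cite{HNW1, HNW2}.
Lemma \ref{lem:permanent}, which we prove in full, is a variant of their bounds.
Our contribution is to rescale at non-real arguments, where the subordination equations give exactly the inequality that such a bound needs.

\subsection{Main results}

Let $\C^+$ be the open upper half-plane.
For $\mu \in \calM(\R)$ and $z \in \C^+$, write
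\[
G_\mu(z) = \int_\R \frac{\mu(dt)}{z-t}, \qquad F_\mu(z) = \frac{1}{G_\mu(z)}.
\]
The first result compares the two convolutions at a fixed degree.

\begin{theorem} \label{thm:comparison}
Let $p, q \in \calP_d(\R)$, and put $\rho = \meas{p \boxplus_d q}$ and $\tau = \meas{p} \boxplus \meas{q}$.
There is a zero-free analytic function $\Phi$ on $\C^+$ such that, for all $z \in \C^+$,
\begin{align}
G_\rho(z) - G_\tau(z) &= \frac{1}{d}\, \frac{\Phi'(z)}{\Phi(z)}, \label{eq:logder} \\
|\Phi(z) - 1| &\le \min\left\{ d,\ \frac{\im F_\tau(z)}{\im z} - 1 \right\}. \label{eq:bound}
\end{align}
\end{theorem}

From it we deduce Fujie's theorem in full.
Below, $d_K$ denotes the Kolmogorov distance.

\begin{theorem}[{\cite[Theorem 1.3]{F}}] \label{thm:main}
Let $\mu, \nu \in \calM(\R)$, and let $p_d, q_d \in \calP_d(\R)$ for each $d \ge 1$.
The following hold as $d \to \infty$.
\begin{enumerate}
\item If $\meas{p_d} \weakto \mu$ and $\meas{q_d} \weakto \nu$, then $\meas{p_d \boxplus_d q_d} \weakto \mu \boxplus \nu$.
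\item If $d_K(\meas{p_d}, \mu) \to 0$ and $d_K(\meas{q_d}, \nu) \to 0$, then $d_K(\meas{p_d \boxplus_d q_d}, \mu \boxplus \nu) \to 0$.
\end{enumerate}
\end{theorem}

Beyond textbook analysis and Walsh's theorem, we quote only two classical properties of $\boxplus$, namely continuity and subordination.
Neither of them involves $\boxplus_d$.

\subsection{Organization of the paper}

Section \ref{sec:preliminary} states the quoted results and proves two elementary lemmas.
Section \ref{sec:comparison} proves Theorem \ref{thm:comparison} and draws a consequence for atoms.
Section \ref{sec:convergence} deduces Theorem \ref{thm:main}.

\section{Preliminary} \label{sec:preliminary}

\subsection{Probability measures} \label{sec:measures}

We write $\weakto$ for weak convergence and $d_L$ for the L\'evy distance, which metrizes it.
The Kolmogorov distance is
\[
d_K(\mu, \nu) = \sup_{x \in \R} \bigl| \mu((-\infty, x]) - \nu((-\infty, x]) \bigr|,
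\]
and $d_L \le d_K$.
For $\mu \in \calM(\R)$ and $x \in \R$, dominated convergence gives
\begin{equation} \label{eq:limits}
\lim_{y \to \infty} \frac{F_\mu(iy)}{iy} = 1,
\qquad
\lim_{y \downarrow 0} \bigl( -y \im G_\mu(x+iy) \bigr) = \mu(\{x\}).
\end{equation}

We use the standard continuity theorem for Cauchy transforms.
Let $\mu_n, \mu \in \calM(\R)$.
If $\mu_n \weakto \mu$, then $G_{\mu_n} \to G_\mu$, and hence $F_{\mu_n} \to F_\mu$, uniformly on compact subsets of $\C^+$.
Conversely, if $G_{\mu_n} \to G_\mu$ pointwise on a non-empty open subset of $\C^+$, then $\mu_n \weakto \mu$.
(Every vague subsequential limit has Cauchy transform $G_\mu$ by the identity theorem, so it is the probability measure $\mu$.)

The next lemma is the usual Glivenko--Cantelli argument.

\begin{lemma} \label{lem:kolmogorov}
If $\mu_n \weakto \mu$ and $\liminf_n \mu_n(\{x\}) \ge \mu(\{x\})$ for every $x \in \R$, then $d_K(\mu_n, \mu) \to 0$.
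\end{lemma}

\begin{proof}
Let $\varepsilon > 0$.
Using quantiles of $\mu$, partition $\R$ into finitely many cells, each of which is a point or an open interval of $\mu$-measure at most $\varepsilon$.
Every cell $I$ satisfies $\liminf_n \mu_n(I) \ge \mu(I)$, by hypothesis for points and by the portmanteau theorem for open intervals.
Since all the measures have total mass $1$, this forces $\mu_n(I) \to \mu(I)$ for every cell.
Each half-line $(-\infty, x]$ lies between two unions of cells that differ by at most one open cell.
Hence
\[
d_K(\mu_n, \mu) \le \varepsilon + \sum_I |\mu_n(I) - \mu(I)| \longrightarrow \varepsilon. \qedhere
\]
\end{proof}

\subsection{Free probability}

The first result we quote is the continuity of $\boxplus$, proved by Bercovici and Voiculescu.

\begin{proposition}[{\cite[Proposition 4.13]{BV93}}] \label{prop:continuity}
Let $\mu_1, \mu_2, \nu_1, \nu_2 \in \calM(\R)$, and let $d_*$ be $d_L$ or $d_K$. Then
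\[
d_*(\mu_1 \boxplus \nu_1, \mu_2 \boxplus \nu_2) \le d_*(\mu_1, \mu_2) + d_*(\nu_1, \nu_2).
\]
\end{proposition}

The second is the subordination theorem of Voiculescu \cite{Voi93} and Biane \cite{Bia98}.
It also underlies the result of \cite{BV98} used in the original proof.
We need it only for finitely supported $\mu$ and $\nu$.

\begin{proposition}[{see \cite[Theorem 4.1]{BB07}}] \label{prop:subordination}
For $\mu, \nu \in \calM(\R)$ there are analytic maps $\omega_1, \omega_2 \colon \C^+ \to \C^+$ such that, for all $z \in \C^+$,
\begin{equation} \label{eq:subordination}
F_{\mu \boxplus \nu}(z) = F_\mu(\omega_1(z)) = F_\nu(\omega_2(z)) = \omega_1(z) + \omega_2(z) - z.
\end{equation}
\end{proposition}

\subsection{Finite free probability}

Let $\E_\pi$ denote the average over all permutations $\pi$ of $\{1, \dots, d\}$.
If $|S| = k$, then $\pi(S)$ is uniformly distributed among the sets of size $k$, so
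\begin{equation} \label{eq:average}
\E_\pi \prod_{i \in S} v_{\pi(i)} = \coef_k(v) \qquad (v \in \C^d).
\end{equation}

\begin{lemma}[{\cite[Theorem 2.11]{MSS22}}] \label{lem:permutation}
If $p, q \in \calP_d(\R)$ have roots $a_1, \dots, a_d$ and $b_1, \dots, b_d$, then
\[
(p \boxplus_d q)(z) = \E_\pi \prod_{i=1}^d (z - a_i - b_{\pi(i)}).
\]
\end{lemma}

\begin{proof}
Expand the product, taking $-a_i$ from $j$ factors and $-b_{\pi(i)}$ from $k-j$ of the others.
By \eqref{eq:average}, the coefficient of $(-1)^k z^{d-k}$ in the average is $\sum_{j=0}^k \binom{d}{j} \binom{d-j}{k-j} \coef_j(a) \coef_{k-j}(b)$.
This agrees with \eqref{eq:def}, because $\binom{d}{j} \binom{d-j}{k-j} = \binom{d}{k} \binom{k}{j}$.
\end{proof}

\section{Comparison of finite free and free convolutions} \label{sec:comparison}

We first bound an average over permutations for vectors with mean zero.
Subordination then brings $p \boxplus_d q$ into exactly this form.

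\subsection{An inequality for centered vectors}

For $u \in \C^d$, write $\|u\|^2 = \frac1d \sum_i |u_i|^2$.

\begin{lemma} \label{lem:permanent}
Let $u, v \in \C^d$ satisfy $\sum_i u_i = \sum_i v_i = 0$, and put $\theta = \|u\| \, \|v\|$. Then
\[
\left| \E_\pi \prod_{i=1}^d (1 - u_i v_{\pi(i)}) - 1 \right| \le \sum_{k=1}^d \theta^k.
\]
\end{lemma}

\begin{proof}
The case $\theta = 0$ is trivial.
Otherwise, replacing $(u, v)$ by $(cu, v/c)$ for a suitable $c > 0$, we may assume that $\|u\|^2 = \|v\|^2 = \theta$.
By \eqref{eq:average},
\[
\E_\pi \prod_{i=1}^d (1 - u_i v_{\pi(i)}) - 1 = \sum_{k=1}^d (-1)^k \binom{d}{k} \coef_k(u)\, \coef_k(v).
\]
By the Cauchy--Schwarz inequality and the symmetry between $u$ and $v$, it suffices to show that
\begin{equation} \label{eq:norm}
\sum_{k=1}^d \binom{d}{k} |\coef_k(u)|^2 \le \sum_{k=1}^d \theta^k.
\end{equation}
For $w \in \C$, the AM--GM inequality and $\sum_i u_i = 0$ give
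\[
\left| \sum_{k=0}^d \binom{d}{k} \coef_k(u) w^k \right|^2
= \prod_{i=1}^d |1 + w u_i|^2
\le \left( \frac1d \sum_{i=1}^d |1 + w u_i|^2 \right)^{d}
= (1 + \theta |w|^2)^d.
\]
Averaging over the circle $|w|^2 = s$, we get
\[
\sum_{k=0}^d \binom{d}{k}^2 |\coef_k(u)|^2 s^k \le \sum_{k=0}^d \binom{d}{k} \theta^k s^k \qquad (s > 0).
\]
The terms with $k = 0$ cancel.
Now integrate over $s > 0$ against $(d+1)(1+s)^{-d-2}\,ds$.
By Euler's beta integral, this replaces $s^k$ by $\binom{d}{k}^{-1}$, which gives \eqref{eq:norm}.
\end{proof}

\subsection{Factorization by subordination}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Let $a_1, \dots, a_d$ and $b_1, \dots, b_d$ be the roots of $p$ and $q$.
Take $\omega_1, \omega_2$ from Proposition \ref{prop:subordination} for the measures $\meas{p}, \meas{q}$, write $F = F_\tau$, and define
\[
\Phi(z) = \frac{F(z)^d \, (p \boxplus_d q)(z)}{p(\omega_1(z)) \, q(\omega_2(z))}.
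\]
This function is analytic and zero-free on $\C^+$, since the three polynomials are real-rooted.
We omit the argument $z$ from now on.
Every $f \in \calP_d(\R)$ satisfies $f'/f = d \cdot G_{\meas{f}}$, so \eqref{eq:subordination} gives
\[
\frac1d \, \frac{\Phi'}{\Phi} = G_\rho + \frac{F' - \omega_1' - \omega_2'}{F} = G_\rho - \frac1F.
\]
This is \eqref{eq:logder}.

To prove \eqref{eq:bound}, fix $z \in \C^+$ and put
\[
u_i = \frac{F}{\omega_1 - a_i} - 1, \qquad v_j = \frac{F}{\omega_2 - b_j} - 1.
\]
Both vectors have mean zero, because $G_{\meas{p}}(\omega_1) = G_{\meas{q}}(\omega_2) = 1/F$.
Moreover,
\[
z - a_i - b_j = (\omega_1 - a_i) + (\omega_2 - b_j) - F = \frac{(\omega_1 - a_i)(\omega_2 - b_j)}{F} \, (1 - u_i v_j).
\]
Substituting this into Lemma \ref{lem:permutation} yields
\begin{equation} \label{eq:factorization}
\Phi = \E_\pi \prod_{i=1}^d (1 - u_i v_{\pi(i)}).
\end{equation}

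It remains to bound $\theta = \|u\| \, \|v\|$.
Let $y, y_1, y_2, h > 0$ be the imaginary parts of $z, \omega_1, \omega_2, F$, so that $h = y_1 + y_2 - y$.
Taking imaginary parts in $G_{\meas{p}}(\omega_1) = 1/F$ gives $\frac1d \sum_i y_1 |\omega_1 - a_i|^{-2} = h |F|^{-2}$.
Since $u$ has mean zero,
\[
\|u\|^2 = \frac1d \sum_{i=1}^d |1 + u_i|^2 - 1 = \frac{h}{y_1} - 1 = \frac{y_2 - y}{y_1},
\]
and likewise $\|v\|^2 = h/y_2 - 1 = (y_1 - y)/y_2$.
These numbers are non-negative, so $y_1$ and $y_2$ lie in $[y, h]$. Therefore
\[
\theta^2 = \left( 1 - \frac{y}{y_1} \right) \left( 1 - \frac{y}{y_2} \right) \le \left( 1 - \frac{y}{h} \right)^2 < 1.
\]
By \eqref{eq:factorization} and Lemma \ref{lem:permanent},
\[
|\Phi - 1| \le \sum_{k=1}^d \theta^k \le \min\left\{ d, \frac{\theta}{1 - \theta} \right\} \le \min\left\{ d, \frac{h}{y} - 1 \right\}. \qedhere
\]
\end{proof}

\begin{example}
For $p = q = x^2 - 1$ we have $p \boxplus_2 q = x^2 - 2$.
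Here $\omega_1 = \omega_2 = \omega$, where $z = \omega + 1/\omega$ and $|\omega| > 1$, and $F = \omega - 1/\omega$.
One finds $u = v = (1/\omega, -1/\omega)$, $\theta = |\omega|^{-2}$, and $\Phi = 1 + \omega^{-4}$.
\end{example}

\subsection{Atoms}

\begin{corollary} \label{cor:atoms}
In the setting of Theorem \ref{thm:comparison}, $\rho(\{x\}) \ge \tau(\{x\})$ for every $x \in \R$.
\end{corollary}

\begin{proof}
By \eqref{eq:logder} and \eqref{eq:limits}, as $y \downarrow 0$,
\[
\frac{y}{d} \, \frac{\partial}{\partial y} \log |\Phi(x+iy)|
= -y \im (G_\rho - G_\tau)(x+iy)
\longrightarrow \rho(\{x\}) - \tau(\{x\}).
\]
If the limit were negative, then $\frac{\partial}{\partial y} \log |\Phi(x+iy)| \le -c/y$ for some $c > 0$ and all small $y > 0$.
Integrating would give $|\Phi(x+iy)| \to \infty$ as $y \downarrow 0$, whereas $|\Phi| \le d+1$ by \eqref{eq:bound}.
\end{proof}

\section{Convergent sequences of polynomials} \label{sec:convergence}

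We now let the degree grow.
The second bound in \eqref{eq:bound} gives weak convergence.
The first gives convergence in Kolmogorov distance, through Corollary \ref{cor:atoms}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[
\rho_d = \meas{p_d \boxplus_d q_d}, \qquad \tau_d = \meas{p_d} \boxplus \meas{q_d}, \qquad \sigma = \mu \boxplus \nu,
\]
and let $\Phi_d$ be the function given by Theorem \ref{thm:comparison} for $p_d$ and $q_d$.

(1) By Proposition \ref{prop:continuity}, $\tau_d \weakto \sigma$.
By \eqref{eq:limits} and continuity, there is a closed disc $B \subset \C^+$ of positive radius on which $\im F_\sigma(z) < \frac32 \im z$.
Since $F_{\tau_d} \to F_\sigma$ uniformly on $B$, the same inequality holds on $B$ for $F_{\tau_d}$ once $d$ is large.
For such $d$, \eqref{eq:bound} gives $|\Phi_d - 1| \le \frac12$ on $B$.

Let $z \in B$ be at distance $\delta > 0$ from the boundary of $B$.
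Then $|\Phi_d(z)| \ge \frac12$, and Cauchy's estimate gives $|\Phi_d'(z)| \le \frac{1}{2\delta}$.
By \eqref{eq:logder},
\begin{equation} \label{eq:rate}
|G_{\rho_d}(z) - G_{\tau_d}(z)| \le \frac{1}{\delta d}.
\end{equation}
Thus $G_{\rho_d} \to G_\sigma$ on the interior of $B$, and $\rho_d \weakto \sigma$ by the continuity theorem of Section \ref{sec:measures}.

(2) The hypotheses imply those of (1), so $\rho_d \weakto \sigma$.
Proposition \ref{prop:continuity} now gives $d_K(\tau_d, \sigma) \to 0$.
By Corollary \ref{cor:atoms}, for every $x \in \R$,
\[
\rho_d(\{x\}) \ge \tau_d(\{x\}) \ge \sigma(\{x\}) - 2 d_K(\tau_d, \sigma) \longrightarrow \sigma(\{x\}).
\]
Lemma \ref{lem:kolmogorov} yields $d_K(\rho_d, \sigma) \to 0$.
\end{proof}

\section*{Final remarks}

No truncation is needed because the bound \eqref{eq:bound} depends on the roots only through $F_\tau$, which is continuous under weak convergence.
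For the same reason, the estimate \eqref{eq:rate} of order $1/d$ holds without any moment assumption.

This paper treats the convergence theorem for $\boxplus_d$.
The regularity results \cite[Theorems 1.1 and 1.2]{F} and the multiplicative analogues in \cite{F} are neither used nor reproved here.

\begin{thebibliography}{99}

\bibitem{AF}
O.~Arizmendi and K.~Fujie,
\textit{An analytic approach to the finite $R$-transform},
arXiv:2605.02093.

\bibitem{AJ}
O.~Arizmendi and S.~G.~G. Johnston,
\textit{Free probability via entropic optimal transport},
arXiv:2309.12196.

\bibitem{AP}
O.~Arizmendi and D.~Perales,
\textit{Cumulants for finite free convolution},
J. Combin. Theory Ser. A \textbf{155} (2018), 244--266.

\bibitem{BB07}
S.~T. Belinschi and H.~Bercovici,
\textit{A new approach to subordination results in free probability},
J. Anal. Math. \textbf{101} (2007), 357--365.

\bibitem{BV93}
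H.~Bercovici and D.~Voiculescu,
\textit{Free convolution of measures with unbounded support},
Indiana Univ. Math. J. \textbf{42} (1993), 733--773.

\bibitem{BV98}
H.~Bercovici and D.~Voiculescu,
\textit{Regularity questions for free convolution},
Oper. Theory Adv. Appl. \textbf{104}, Birkh\"auser, 1998, 37--47.

\bibitem{Bia98}
P.~Biane,
\textit{Processes with free increments},
Math. Z. \textbf{227} (1998), 143--174.

\bibitem{Bob}
S.~G. Bobkov,
\textit{Generalized symmetric polynomials and an approximate de Finetti representation},
J. Theoret. Probab. \textbf{18} (2005), 399--412.

\bibitem{F}
K.~Fujie,
\textit{Regularity and convergence properties of finite free convolutions},
arXiv:2505.15575.

\bibitem{HNW1}
Y.~Han and J.~Niles-Weed,
\textit{Approximate independence of permutation mixtures},
arXiv:2408.09341.

\bibitem{HNW2}
Y.~Han and J.~Niles-Weed,
\textit{Elementary symmetric polynomial inequalities for centered vectors and matrices},
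arXiv:2607.23836.

\bibitem{JKM}
J.~Jalowy, Z.~Kabluchko, and A.~Marynych,
\textit{Zeros and exponential profiles of polynomials I: Limit distributions, finite free convolutions and repeated differentiation},
arXiv:2504.11593.

\bibitem{KSY}
D.~Kunisky, D.~A. Spielman, and X.~Yu,
\textit{Inequalities for rank-two permanents and finite free convolutions},
arXiv:2608.28520.

\bibitem{Marcus}
A.~W. Marcus,
\textit{Polynomial convolutions and (finite) free probability},
arXiv:2108.07054.

\bibitem{MSS22}
A.~W. Marcus, D.~A. Spielman, and N.~Srivastava,
\textit{Finite free convolutions of polynomials},
Probab. Theory Related Fields \textbf{182} (2022), 807--848.

\bibitem{Roos}
B.~Roos,
\textit{On Bobkov's approximate de Finetti representation via approximation of permanents of complex rectangular matrices},
Proc. Amer. Math. Soc. \textbf{143} (2015), 1785--1796.

\bibitem{Voi93}
D.~Voiculescu,
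\textit{The analogues of entropy and of Fisher's information measure in free probability theory, I},
Comm. Math. Phys. \textbf{155} (1993), 71--92.

\bibitem{Walsh}
J.~L. Walsh,
\textit{On the location of the roots of certain types of polynomials},
Trans. Amer. Math. Soc. \textbf{24} (1922), 163--180.

\end{thebibliography}

\end{document}
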